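\documentclass[aps,preprintnumbers]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Drag force in a magnetized $\mathcal N=4$ SYM plasma: bounds and monotonicity for all fields and velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the AdS/CFT correspondence to obtain analytic results for the drag force on a heavy quark in strongly coupled $\mathcal N=4$ supersymmetric Yang-Mills (SYM) plasma. They hold for every magnetic field $\B$, temperature $T$ and velocity $v$. For transverse motion we prove that the force is $\frac{\sqrt\lambda}{2\pi}\gamma v\,(\pi^4T^4+\B^2h/3)^{1/2}$, where $h$ lies between two explicit functions of the Lorentz factor $\gamma$, both asymptotic to $\frac12\ln\gamma$. For parallel motion we prove two-sided bounds that locate a crossover from $\gamma^2$ to $\gamma$ scaling. In any direction the force increases strictly with $\B$ and with $T$, while its ratio to $\B$ decreases strictly with $\B$. We also find the weak field correction in closed form. The strong field formula used so far for transverse motion turns out to be too small by at least a factor $\gamma$. The drag on a fast quark grows as $\B\gamma\sqrt{\ln\gamma}$ unless the quark moves along the field.
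\end{abstract}

\maketitle

\section{Introduction}

Heavy quarks produced in collisions at RHIC and the LHC lose energy as they cross the quark gluon plasma (QGP). Since this medium is strongly coupled, the AdS/CFT correspondence \cite{Mal,GKP,Wit} is a natural tool for the problem. There the quark is the endpoint of a trailing string, and the drag force is the momentum flux along the string \cite{HKKKY,Gub}. The construction has been carried over to many backgrounds, including anisotropic plasmas \cite{CFMT} and magnetized AdS/QCD models \cite{Zhu,Aref,ZZZ}. For isotropic branes, a lower bound on the velocity dependence of the force follows from the null energy condition \cite{Ageev}.

Noncentral collisions also generate strong magnetic fields \cite{KMW}. The dual of $\mathcal N=4$ SYM plasma in a constant field $\B$ is the magnetic brane of D'Hoker and Kraus \cite{DK}, which is not known in closed form. Li, Mamo and Yee \cite{LMY} and Mamo \cite{Mamo} computed the drag for $\B\gg T^2$ from its BTZ$\times\mathbb R^2$ near-horizon limit. For transverse motion they found $f=-\sqrt\lambda\,\B v/6\pi$. General $\B/T^2$ was treated numerically by Finazzo et al.\ \cite{Fin} and by Zhang, Ma and Hou \cite{ZMH}. Both groups observed that the force grows with $\B$ and is larger for transverse motion. Ref.~\cite{ZMH} describes the transverse force as linear in $\B$ at all fields, and the parallel force as linear at strong fields. In Refs.~\cite{LMY,Fin} the parallel force saturates instead. Later work has dealt with Brownian motion and momentum diffusion in the same background \cite{BZZ,ZZ}.

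In this paper we treat the full nonlinear background analytically. Our main result concerns transverse motion. For all $\B,T>0$ and $0<v<1$, with $\gamma=(1-v^2)^{-1/2}$,
\begin{equation}
|f|=\frac{\sqrt\lambda}{2\pi}\,\gamma v\sqrt{\pi^4T^4+\frac{\B^2}{3}\,h}\,,\qquad
\max\Big\{\frac13,\frac12\ln\gamma\Big\}<h<\frac54+\frac12\ln\gamma+\frac14\ln(3+3\ln\gamma).
\label{main}
\end{equation}
We also bound the parallel force on both sides. For every direction of motion we prove monotonicity in $\B$ and $T$, and we derive the weak field, strong field and ultrarelativistic limits. The strong field limit differs from the transverse formula of Refs.~\cite{LMY,Mamo} at every nonzero velocity.

In section II we rewrite the field equations in a convenient radial variable. Section III establishes the properties of their solutions that we need. Section IV applies these to transverse, parallel and oblique motion, and section V contains the conclusion and discussion.

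\section{Background geometry}

The bulk Lagrangian is $(R+12-F^2)/16\pi G_5$, with unit AdS radius and $G_5=\pi/2N_c^2$. The magnetic brane has the form \cite{DK}
\begin{equation}
ds^2=-H(r)dt^2+e^{2P(r)}(dx^2+dy^2)+e^{2V(r)}dz^2+\frac{dr^2}{H(r)},\qquad F=B\,dx\wedge dy,
\end{equation}
and the physical field is $\B=\sqrt3B$. There is a regular horizon at $r_h$ with $H'(r_h)=4\pi T>0$. At large $r$ the functions $H$, $e^{2P}$ and $e^{2V}$ are asymptotic to $r^2$. A subscript $h$ denotes a horizon value.

Put $A=\frac12\ln H$, $j=B^2e^{-4P}/6$ and $\Box\phi=e^{-2P-V}(He^{2P+V}\phi')'$. The Einstein equations are
\begin{equation}
\Box A=\Box V=4(1+j),\qquad \Box P=4(1-2j),\qquad H\big[A'V'+2P'(A'+V')+P'^2\big]=6(1-j).
\label{ein}
\end{equation}
The function $\chi=A-V$ is harmonic, so
\begin{equation}
C=He^{2P+V}\chi'=2\pi T e^{2P_h+V_h}=4\pi^2Ts/N_c^2
\label{C}
\end{equation}
is constant. Here $s$ is the entropy density. Thus $\chi$ increases from $-\infty$ at the horizon to $0$ at the boundary.

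We denote $d/d\chi$ by a dot and define
\begin{equation}
k=\frac{4}{C^2}\,e^{2\chi+4V+4P},\qquad u=\frac{2\dot V+\dot P}{3},\qquad m=\frac{\dot V-\dot P}{3}.
\label{kdef}
\end{equation}
We also use the abbreviations
\begin{equation}
w=\dot V=u+m,\qquad p=\dot P=u-2m,\qquad \Gamma=1+w+p=1+2u-m .
\end{equation}
Since $\Box\phi=4\ddot\phi/k$, we have $\dot w=k(1+j)$, $\dot p=k(1-2j)$ and $\dot u=k$. Hence $u$ is a radial coordinate that vanishes at the horizon. With a subscript $u$ for $d/du$, the equations become
\begin{equation}
m_u=j,\qquad k_u=2+4w+4p,\qquad j_u=-\frac{4pj}{k},\qquad m(0)=k(0)=0,\quad j(0)=\beta .
\label{ode}
\end{equation}
The last equation in (\ref{ein}) reads
\begin{equation}
(1-j)k=\tfrac23\big[w(1+w)+2p(1+2w)+p^2\big]=u+\tfrac32u^2+(1+3u)p-\tfrac12p^2 .
\label{con}
\end{equation}

The only parameter is $\beta=B^2e^{-4P_h}/6$, and two values give elementary solutions. For $\beta=0$ we have $m=0$ and $k=k_0\equiv2u+4u^2$, which is AdS-Schwarzschild. For $\beta=\frac12$ we have $m=u/2$ and $k=2u+3u^2$, which is BTZ$\times\mathbb R^2$.

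The metric is recovered from
\begin{equation}
\chi=-\int_u^\infty\frac{du}{k},\qquad V=V_h+\int_0^u\frac{w\,du}{k},\qquad P-V=3\int_u^\infty\frac{m\,du}{k},
\label{rec}
\end{equation}
together with (\ref{C}). Near the horizon $k\simeq2u$, so (\ref{C}) and (\ref{kdef}) give $e^{2V_h}=2\pi^2T^2\lim_{u\to0}ue^{-2\chi}$. Equivalently,
\begin{equation}
\ln\frac{e^{2V_h}}{\pi^2T^2}=2\int_0^\infty\Big(\frac1k-\frac1{k_0}\Big)du .
\label{Vh}
\end{equation}
For a function $k=2u+bu^2$ with constant $b$, these formulas give $e^{2\chi}=bu/(2+bu)$ and $e^{2V_h}=4\pi^2T^2/b$.

\section{Properties of the solutions}

\subsection{First estimates}

Near $u=0$ we write (\ref{ode}) as
\begin{equation}
j=\beta\exp\Big(-4\int_0^u\frac pk\,du\Big),\qquad \frac pk=\frac{1-2m/u}{2+4u-4u^{-1}\int_0^um\,du},\qquad m=\int_0^uj\,du .
\end{equation}
On a short interval this is a contraction for $j$ in the supremum norm. There is therefore a unique local solution, continuous in $\beta$. It satisfies (\ref{con}), because both sides vanish at $u=0$ and have derivative $2+6u+2p-2j(1+3u-p)$.

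If $\beta>\frac12$, then $p$ starts out negative. This makes $j$ increase, which keeps $p$ negative. Thus for $\beta\ge\frac12$ the function $P$ never grows, and there is no AdS$_5$ region.

Let $0<\beta<\frac12$. As long as $p>0$, the function $j$ decreases and $p_u=1-2j>1-2\beta$. Hence $p$ stays positive and $m$ is strictly concave. Using $k=k_0-4\int_0^u m\,du$, we see that the solution exists for all $u>0$ and obeys
\begin{equation}
0<ju<m<\beta u,\qquad (1-2\beta)u<p<(1-2j)u,\qquad 2u+(4-2\beta)u^2<k<2u\Gamma .
\label{basic}
\end{equation}
Set $\zeta=1+2u$, so that $k_0=\zeta(\zeta-1)$. From $2p\zeta<k_0-4um<k<k_0$ we get $2(1-2\beta)/\zeta<4p/k<2/\zeta$. Integrating twice gives
\begin{equation}
\tfrac12\beta\ln\zeta<m<\tfrac14(\zeta^{2\beta}-1).
\label{mb}
\end{equation}

Consequently $k\sim4u^2$ at large $u$, and the integrals for $\chi$ and $P-V$ in (\ref{rec}) converge. The derivatives of $A,V,P$ with respect to proper distance are $2(1+w)/\sqrt k$, $2w/\sqrt k$ and $2p/\sqrt k$, and all three tend to $1$. So the geometry is asymptotically AdS$_5$. By (\ref{kdef}) and (\ref{rec}),
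\begin{equation}
e^{4P}\sim e^{4V}\sim Cu,\qquad 1-e^{2\chi}\sim\frac1{2u}\qquad(u\to\infty).
\label{uv}
\end{equation}

\subsection{Comparison at fixed temperature}

Take $0\le\beta_1<\beta_2\le\frac12$. We claim that $j_1<j_2$ for all $u$. Otherwise there is a first point where $j_1=j_2>0$. At this point $m_1<m_2$, so $p_1>p_2>0$. By (\ref{con}),
\begin{equation}
\frac{(1-j)k}{p}=\frac{u+3u^2/2}{p}+1+3u-\frac p2 ,
\end{equation}
which decreases strictly with $p$. Therefore $p_1/k_1>p_2/k_2$, and (\ref{ode}) gives $(j_2-j_1)_u>0$. This is impossible at a first zero of a positive function.

It follows that at fixed $u>0$ the function $m$ increases strictly with $\beta$, while $k$ and $\chi$ decrease strictly. By (\ref{Vh}), $V_h$ increases strictly at fixed $T$, and
\begin{equation}
\pi^2T^2<e^{2V_h}<\frac{\pi^2T^2}{1-\beta/2}<\frac43\pi^2T^2\qquad(0<\beta<\tfrac12),
\label{Vhb}
\end{equation}
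where we also used the lower bound on $k$ in (\ref{basic}).

The magnetic field is given by $B^2=6\beta e^{4V_h}\exp(12\int_0^\infty m\,du/k)$. It increases strictly with $\beta$, and it is continuous by (\ref{basic}), (\ref{mb}) and dominated convergence. It diverges as $\beta\to\frac12$, because the integral diverges for the BTZ solution. Hence $\beta\in[0,\frac12)$ is in increasing one-to-one correspondence with $\B/T^2\in[0,\infty)$.

Now hold $\chi$ fixed instead of $u$. Then $u$ increases with $\beta$, and so do $m$ and $w=u+m$. Since $V=V_h+\int_{-\infty}^\chi w\,d\chi$ and $P-V=3\int_\chi^0m\,d\chi$, we conclude that
\begin{equation}
w,\ V\ \text{and}\ P-V\ \text{increase strictly with}\ \beta\ \text{at fixed}\ T\ \text{and}\ \chi<0 .
\label{monoB}
\end{equation}
For $w$ and $V$ this includes the endpoint $\beta=\frac12$.

\subsection{Comparison at fixed magnetic field}

Fix $B>0$ and use $P$ as the radial coordinate. Then $j$ is the same function of $P$ at every temperature. Define
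\begin{equation}
a=\frac{dV}{dP}=\frac wp,\qquad n=\frac{dA}{dP}=\frac{1+w}{p},\qquad \mu=\frac{1+j}{1-2j}.
\end{equation}
By (\ref{basic}), $n>a>\mu$ outside the horizon. At the horizon $a\to\mu$ and $n\to\infty$. The equations for $\dot w$ and $\dot p$, together with (\ref{con}), give
\begin{equation}
\frac{da}{dP}=-(1-2j)(a-\mu)\,G,\qquad \frac{dn}{dP}=-(1-2j)(n-\mu)\,G,\qquad G=\frac k{p^2}=\frac{2(an+2a+2n+1)}{3(1-j)} .
\label{an}
\end{equation}
Note that $G$ increases with both $a$ and $n$.

Let $T_1<T_2$. Then $\beta_1>\beta_2$, so $P_{h,1}<P_{h,2}$. Just above $P_{h,2}$ we therefore have $a_1>a_2$ and $n_1<n_2$. Suppose one of these inequalities fails for the first time at some $P$. There are three cases.
\begin{itemize}
\item If $a_1=a_2$ and $n_1<n_2$, then $G_1<G_2$ and $d(a_1-a_2)/dP>0$.
\item If $n_1=n_2$ and $a_1>a_2$, then $G_1>G_2$ and $d(n_2-n_1)/dP>0$.
\item If both are equalities, the two solutions of (\ref{an}) coincide for all $P>P_{h,2}$.
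\end{itemize}
Each case is a contradiction, so both inequalities persist. Using $A-P=-\int_P^\infty(n-1)dP$ and $V-P=-\int_P^\infty(a-1)dP$, we obtain
\begin{equation}
A\ \text{decreases strictly and}\ V\ \text{increases strictly with}\ T\ \text{at fixed}\ B\ \text{and}\ P .
\label{monoT}
\end{equation}

\subsection{Four inequalities}

Let $0<\beta<\frac12$ and define
\begin{equation}
S=(1-2j)k-2p\Gamma,\qquad \mathcal R=3jpk-(1+3m)S .
\end{equation}
We show that for $u>0$
\begin{equation}
\text{(a) } jk>2m(1+3m),\qquad \text{(b) } (1-2j)k<p(2+4w),\qquad \text{(c) } S>3mp,\qquad \text{(d) } \mathcal R>0 .
\label{four}
\end{equation}
All these quantities vanish at $u=0$, so it is enough to compare derivatives. From (\ref{ode}),
\begin{align}
(jk)_u&=j(2+4w), & \big[p(2+4w)-(1-2j)k\big]_u&=4jp,\nonumber\\
S_u&=6m(1-2j)+2jp, & \mathcal R_u&=jp(10+24u)-6m(1+3m)(1-2j).
\end{align}
The first identity gives (a), because $w>3m$. The second gives (b). The third gives $(S-3mp)_u=3m(1-2j)-jp$, which is positive by (\ref{basic}), and this proves (c). Finally, (a), (b) and $w<3u/2$ imply
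\begin{equation}
6m(1+3m)(1-2j)<3jk(1-2j)<3jp(2+6u).
\end{equation}
Hence $\mathcal R_u>jp(4+6u)>0$, which proves (d).

\section{Drag force}

Let the quark move with speed $v$ at an angle $\theta\in[0,\pi/2]$ to the field, and write $v_\perp=v\sin\theta$, $v_\parallel=v\cos\theta$. As in Refs.~\cite{Mamo,Fin,ZMH}, the field acts on the quark only through the plasma.

The trailing string has a worldsheet horizon at the point $r_c$ where $H=v_\perp^2e^{2P}+v_\parallel^2e^{2V}$. With $U=He^{-2P}$, this condition is
\begin{equation}
\frac{v_\perp^2}{U}+v_\parallel^2e^{-2\chi}=1 .
\label{rc}
\end{equation}
Both $U$ and $e^{2\chi}$ increase from $0$ to $1$, since $\dot U=2(1+3m)U$. So $r_c$ is unique. Regularity of the string at $r_c$ fixes the force \cite{HKKKY,Gub,CFMT,Mamo}:
\begin{equation}
(f_\perp,f_\parallel)=-\frac{\sqrt\lambda}{2\pi}\,(\eta_\perp v_\perp,\ \eta_\parallel v_\parallel),\qquad \eta_\perp=e^{2P(r_c)},\qquad\eta_\parallel=e^{2V(r_c)} .
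\label{drag}
\end{equation}
At zero field $\eta_\perp=\eta_\parallel=\pi^2T^2\gamma$. From now on $\B>0$, and we write $Y=e^{4P}$ and $\ell=\ln(Y/Y_h)$. Note that $B^2=6\beta Y_h<3Y_h$.

\subsection{Transverse case ($\theta=\pi/2$)}

Here $U(r_c)=v^2$, so $\eta_\perp^2/\gamma^2$ is the value of $Y(1-U)$ at $r_c$. We bound this function along the whole brane.

\emph{Upper bound.} Define
\begin{equation}
D=\frac{Y(1-U)}{B^2},\qquad Z=\frac{Y}{B^2}\,\frac{n-1}{n+1}=\frac{1+3m}{6j\Gamma}.
\end{equation}
Both equal $Y_h/B^2$ at the horizon. We differentiate $Z$ using $4p\Gamma-(2-j)k=-2S-3jk$ and $\Gamma-1-3m=2p$. The result is
\begin{equation}
\frac{dZ}{dP}=\frac{\mathcal R}{3jp\Gamma^2}=\frac k{\Gamma^2}-\frac{(1+3m)S}{3jp\Gamma^2}.
\end{equation}
This is positive by (\ref{four}d). By (\ref{basic}) we have $k<2u\Gamma$ and $j\Gamma<1+3m$. Together with (\ref{four}c), these give $dZ/dP<(2u-m)/\Gamma$. Thus
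\begin{equation}
0<\frac{dZ}{dP}<1 .
\label{ZP}
\end{equation}

Since $dU/dP=2(n-1)U$, we also have
\begin{equation}
\frac{dD}{dP}=2(n+1)(D-Z),\qquad \frac{d}{dP}\,\frac{D-Z}{YU}=-\frac1{YU}\frac{dZ}{dP}.
\end{equation}
At the boundary $U\to1$ and $n\to1$, so $(D-Z)/YU\to0$. Therefore
\begin{equation}
D-Z=YU\int_P^\infty\frac{dZ}{dP'}\,\frac{e^{-4P'}}{U(P')}\,dP' .
\end{equation}
By (\ref{ZP}) and the monotonicity of $U$, this lies between $0$ and $\frac14$. It follows that $D$ increases strictly. Integrating (\ref{ZP}) also gives $Z<Y_h/B^2+\ell/4$, so
\begin{equation}
Y_h<Y(1-U)<Y_h+\frac{B^2}{4}(1+\ell).
\label{up}
\end{equation}

\emph{Lower bound.} Introduce
\begin{equation}
J=C(1+3m),\qquad W=\frac{UY}{Cp},\qquad E=\frac{Ck}{4pY}=We^{2V-2P},
\end{equation}
where the last equality uses (\ref{kdef}). These functions satisfy
\begin{equation}
\frac{dU}{dP}=\frac{2JW}{Y},\qquad\frac{dJ}{dP}=2B^2E,\qquad \frac{\dot W}{W}=-\frac Sp,\qquad \frac{\dot E}{E}=\frac{p(2+4w)-(1-2j)k}{p}.
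\end{equation}
By (\ref{four}b) and (\ref{four}c), $W$ decreases and $E$ increases. By (\ref{uv}), both tend to $1$ at the boundary. Since $e^{2V-2P}=Ue^{-2\chi}>U$, we get $W>1$ and $U<E<1$.

An integration by parts now gives
\begin{equation}
1-U>2\int_P^\infty Je^{-4P'}dP'=\frac J{2Y}+B^2\int_P^\infty Ee^{-4P'}dP'>\frac{J}{2Y}+\frac{B^2U}{4Y}.
\end{equation}
The growth of $D$ means that $4\,dP>dU/(1-U)$. Hence
\begin{equation}
\frac J2>\frac C2+B^2\int_{P_h}^PU\,dP>\frac C2+\frac{B^2}4\Big[\ln\frac1{1-U}-U\Big].
\end{equation}
Combining the last two inequalities,
\begin{equation}
Y(1-U)>\frac C2+\frac{B^2}{4}\ln\frac1{1-U}.
\label{low}
\end{equation}

\emph{The horizon value.} At the horizon $E=C/[2(1-2\beta)Y_h]$, so $E<1$ gives $Y_h>C/2+B^2/3$. Moreover $C/2>\pi^4T^4$, by (\ref{C}), (\ref{Vhb}) and $P_h>V_h$.

We next show that $Y_h<\pi^4T^4+B^2$. This is immediate for $\beta\ge\frac16$, so let $\beta<\frac16$. From (\ref{mb}) and $k>(1-\beta/2)k_0$,
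\begin{equation}
4(P_h-V_h)<\frac{3}{2-\beta}\int_1^\infty\frac{\zeta^{2\beta}-1}{\zeta(\zeta-1)}\,d\zeta
=\frac3{2-\beta}\sum_{i\ge1}\frac{2\beta}{i(i-2\beta)}<\frac{\pi^2\beta}{(2-\beta)(1-2\beta)}<\frac{5\beta}{1-3\beta}.
\end{equation}
By (\ref{Vhb}), $\ln(e^{4V_h}/\pi^4T^4)<\beta/(1-3\beta)$. Adding the two estimates,
\begin{equation}
\ln\frac{Y_h}{\pi^4T^4}<\frac{6\beta}{1-3\beta}<-\ln(1-6\beta).
\end{equation}
This says $(1-6\beta)Y_h<\pi^4T^4$, which is the claim. Altogether,
\begin{equation}
\pi^4T^4+\frac{B^2}3<\frac C2+\frac{B^2}{3}<Y_h<\pi^4T^4+B^2 .
\label{Yh}
\end{equation}

\emph{The force.} Define $h$ by $\eta_\perp^2=\gamma^2(\pi^4T^4+B^2h)$. Eqs.~(\ref{up}), (\ref{low}) and (\ref{Yh}) give $h>\max\{\frac13,\frac12\ln\gamma\}$.

For the other direction, write $\eta_\perp^2/\gamma^2=Y_h+B^2\delta$ with $\delta>0$. Then $h<1+\delta$ and $\ell<2\ln\gamma+\ln(1+3\delta)$. So (\ref{up}) implies
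\begin{equation}
\delta-\tfrac14\ln(1+3\delta)<\tau,\qquad \tau=\tfrac14+\tfrac12\ln\gamma .
\end{equation}
The left side increases with $\delta$. At $\delta=2\tau$ it exceeds $\tau$, because $4\tau>\ln(1+6\tau)$ for $\tau\ge\frac14$. Hence $\delta<2\tau$, and then $\delta<\tau+\frac14\ln(1+6\tau)$. Since $1+6\tau<3+3\ln\gamma$, this completes the proof of (\ref{main}).

The ratio of the two bounds on $h$ is largest at $\ln\gamma=\frac23$, where it is below $6$. Thus (\ref{main}) fixes the force within a factor $\sqrt6$ over the entire parameter space. It becomes asymptotically exact as $\B\to0$ and as $\gamma\to\infty$. For a slow quark, (\ref{Yh}) gives the sharper range $\frac13<h<1$. We have also shown that $|f|/\gamma v$, which is constant at zero field, increases strictly with $v$.

\subsection{Parallel case ($\theta=0$)}

Now $\chi(r_c)=\ln v$. At this value of $\chi$, the Schwarzschild solution has $w=v^2\gamma^2/2$ and the BTZ solution has $w=v^2\gamma^2$. Since $d\ln\gamma/d\chi=v^2\gamma^2$, Eqs.~(\ref{monoB}) and (\ref{Vhb}) give
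\begin{equation}
1<\frac{d\ln\eta_\parallel}{d\ln\gamma}<2,\qquad \pi^2T^2\gamma<\eta_\parallel<\frac43\pi^2T^2\gamma^2 .
\label{par}
\end{equation}
Define the two scales
\begin{equation}
\eta_1=\pi^2T^2\gamma^2,\qquad \eta_2=\gamma\sqrt{C/2}=\frac{\pi\gamma}{N_c}\sqrt{2Ts}.
\end{equation}
As $\B\to\infty$ we have $\beta\to\frac12$. Dominated convergence in (\ref{rec}) and (\ref{Vh}) then gives $\eta_\parallel\to\frac43\eta_1$. As $v\to1$, Eq.~(\ref{uv}) gives $\eta_\parallel/\eta_2\to1$. The limit is approached from below, because $\eta_\parallel/\gamma$ increases with $v$.

To obtain a matching lower bound, consider $\Omega=Cw\,e^{-2\chi-2V-2P}$. By (\ref{basic}),
\begin{equation}
\frac{\dot\Omega}{\Omega}=\frac{k(1+j)}{w}-2\Gamma<0,\qquad \Omega_h=\frac{(1+\beta)e^{V_h}}{\pi T}<\sqrt3 .
\end{equation}
Since $P-V$ decreases outwards, it follows that
\begin{equation}
\frac1{\gamma^2}=2C\int_{V(r_c)}^\infty\frac{e^{-2V-2P}}{\Omega}\,dV>\frac{C}{2\sqrt3\,\eta_\parallel\,e^{2P(r_c)}} .
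\end{equation}
From (\ref{up}) and $B^2<3Y_h$ we also have
\begin{equation}
e^{2P}-e^{2V}<e^{2P}(1-U)<\tfrac14(7+3\ell)e^{-\ell/2}\sqrt{Y_h}\le\tfrac74\sqrt{Y_h}.
\end{equation}
Therefore $\eta_\parallel(\eta_\parallel+\frac74\sqrt{Y_h})>\eta_2^2/\sqrt3$. Eqs.~(\ref{C}) and (\ref{Vhb}) give $\eta_2^2>\eta_1\sqrt{Y_h}$, so
\begin{equation}
\Big(\frac{\eta_\parallel}{\eta_2}\Big)^2+\frac74\,\frac{\eta_\parallel}{\eta_1}>\frac1{\sqrt3}.
\end{equation}
If $\eta_\parallel\le\frac14\min\{\eta_1,\eta_2\}$, the left side is at most $\frac12$, a contradiction. Hence
\begin{equation}
\tfrac14\min\{\eta_1,\eta_2\}<\eta_\parallel<\min\{\tfrac43\eta_1,\eta_2\}.
\label{par2}
\end{equation}

The scale $\eta_2$ is controlled by (\ref{C}), (\ref{Vhb}) and (\ref{Yh}):
\begin{equation}
\pi^2T^2\sqrt{\pi^4T^4+\B^2/9}<\frac C2<\frac2{\sqrt3}\,\pi^2T^2\sqrt{\pi^4T^4+\B^2/3}.
\end{equation}
So for $\B\gg T^2$ the parallel force changes from $\gamma^2$ to $\gamma$ scaling at $\gamma\sim\sqrt\B/T$. At fixed $T$ and $v$ it is bounded in $\B$. This confirms the saturation found in Refs.~\cite{LMY,Fin} and excludes the linear growth reported in Ref.~\cite{ZMH}.

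\subsection{Arbitrary direction}

\emph{Dependence on $\B$.} Fix $T$, $v$ and $\theta$, and write (\ref{rc}) as
\begin{equation}
e^{2\chi}=v_\parallel^2+v_\perp^2e^{2(P-V)} .
\label{rc2}
\end{equation}
The right side does not increase with $\chi$, and by (\ref{monoB}) it does not decrease with $\B$. So $\chi(r_c)$ does not decrease with $\B$. Since $V$ increases with both $\chi$ and $\B$, the coefficient $\eta_\parallel$ increases strictly. For $\theta\ne0$ the same holds for $\eta_\perp$, because $v_\perp^2\eta_\perp=(e^{2\chi(r_c)}-v_\parallel^2)\eta_\parallel$. For $\theta=0$ it follows directly from (\ref{monoB}).

\emph{Dependence on $T$.} The left side of (\ref{rc}) is $v_\perp^2e^{2P-2A}+v_\parallel^2e^{2V-2A}$. It decreases with $P$, and by (\ref{monoT}) it increases strictly with $T$ at fixed $P$. Since $P_h$ also increases with $T$, so does $P(r_c)$. Then $V(r_c)$ increases as well, again by (\ref{monoT}).

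\emph{Dependence on $\theta$.} We have $P>V$, so the left side of (\ref{rc}) increases strictly with $\theta$. Hence $r_c$ increases, and with it $\eta_\perp$ and $\eta_\parallel$.

In summary, $\eta_\perp>\eta_\parallel$, and both coefficients increase strictly with each of $\B$, $T$ and $\theta$. By (\ref{drag}), the same is true of $|f|$ and of the energy loss rate $-\vec f\cdot\vec v$. Dimensional analysis gives $|f|(\sigma\B,T)=\sigma|f|(\B,T/\sqrt\sigma)$, and therefore
\begin{equation}
|f|(\B,T)<|f|(\sigma\B,T)<\sigma\,|f|(\B,T)\qquad\text{for all }\sigma>1 .
\label{sub}
\end{equation}

\subsection{Limiting regimes}

\emph{Weak field.} For $\beta\le\frac18$, Eq.~(\ref{mb}) gives $m=\frac12\beta\ln\zeta+O(\beta^2\zeta^{1/4}\ln^2\zeta)$. The remainder contributes $O(\beta^2)$ to the integrals in (\ref{rec}) and (\ref{Vh}). Put
\begin{equation}
\rho=1-1/\zeta,\qquad L=-\ln(1-\rho),\qquad \Lambda(\rho)=\frac{\pi^2}6-\mathrm{Li}_2(\rho).
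\end{equation}
Then $du/k_0=d\rho/2\rho$, and to first order $k/k_0=1-\beta(1-\rho)(L-\rho)/\rho$. The integrals give, up to $O(\beta^2)$,
\begin{align}
2\chi&=\ln\rho-\beta\Big[1-\rho-\Lambda+\frac{(1-\rho)L}{\rho}\Big],\nonumber\\
2V&=\ln(\pi^2T^2)+\frac L2+\beta\Big[2-\Lambda-\frac\rho2\Big],\qquad P-V=\frac34\beta\Lambda .
\end{align}
The metric at this order is known in other coordinates \cite{DK2,BK,BZZ}.

We now solve (\ref{rc2}) for $\rho$ and use $\beta=\B^2/18\pi^4T^4+O(\B^4)$. At fixed $v$ and $T$, with $\Lambda=\Lambda(v^2)$, the result is
\begin{align}
\frac{\eta_\parallel}{\pi^2T^2\gamma}&=1+\frac{\B^2}{18\pi^4T^4}\Big[2+\ln\gamma-\frac{\gamma^2+1}2\Lambda+\frac34(\gamma^2-1)\Lambda\sin^2\theta\Big]+O(\B^4),\nonumber\\
\frac{\eta_\perp-\eta_\parallel}{\pi^2T^2\gamma}&=\frac{\B^2\Lambda}{12\pi^4T^4}+O(\B^4).
\label{weak}
\end{align}
At $v=0$ this agrees with the horizon values of the metric given in Ref.~\cite{BZZ}. The correction is quadratic in $\B$, so the linear behavior described in Ref.~\cite{ZMH} does not extend to weak fields.

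\emph{Strong field.} For transverse motion, $\eta_\perp/\B$ decreases with $\B$ by (\ref{sub}). It therefore has a limit $\Phi(v)$ as $\B/T^2\to\infty$. By (\ref{main}),
\begin{equation}
\gamma\max\Big\{\frac13,\sqrt{\frac{\ln\gamma}6}\Big\}\le\Phi(v)\le\gamma\sqrt{\frac5{12}+\frac{\ln\gamma}6+\frac{\ln(3+3\ln\gamma)}{12}} .
\label{Phi}
\end{equation}
For every $\beta<\frac12$ we have $\limsup_{v\to0}\Phi\le e^{2P_h}/\B=(18\beta)^{-1/2}$. Hence $\Phi(v)\to\frac13$ as $v\to0$.

Next take any $\theta\neq0$ and set $\tilde v=v_\perp/\sqrt{1-v_\parallel^2}$. At $r_c$ we have
\begin{equation}
e^{2V}>H\ge v_\perp^2e^{2P}>v_\perp^2\B/3 ,
\label{far}
\end{equation}
while (\ref{par}) gives $e^{2V}<\frac43\pi^2T^2/(1-e^{2\chi})$. So $\chi(r_c)\to0$ as $\B\to\infty$. By (\ref{rc}), $U(r_c)$ then tends to $\tilde v^2$ and is never smaller than $\tilde v^2$.

The transverse ratio $\eta_\perp/\B$ is continuous and increasing in the speed, and decreasing in $\B$. Thus the oblique ratio $\eta_\perp/\B$ is at least $\Phi(\tilde v)$. Its upper limit is at most the transverse ratio at speed $\tilde v$ and any finite field. Letting that field grow shows that $\eta_\perp/\B\to\Phi(\tilde v)$. Finally $\eta_\parallel=\eta_\perp Ue^{-2\chi}$, so
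\begin{equation}
\lim_{\B\to\infty}\frac{(f_\perp,f_\parallel)}{\B}=-\frac{\sqrt\lambda}{2\pi}\,\Phi(\tilde v)\,\big(v_\perp,\ \tilde v^2v_\parallel\big).
\label{strong}
\end{equation}

The BTZ formula of Refs.~\cite{LMY,Mamo} is (\ref{strong}) with $\Phi$ replaced by $\frac13$. By (\ref{Phi}), it is too small by at least the factor $(1-\tilde v^2)^{-1/2}$, which exceeds $2.29$ for transverse motion at $v=0.9$. The reason can be read from (\ref{far}). The BTZ region is $H\ll\B$, and the worldsheet horizon lies in it only if $v_\perp\ll1$, however strong the field is.

\emph{Fast quarks.} Fix $\B$, $T$ and $\theta\ne0$, and let $v\to1$, so that $r_c\to\infty$. Near the boundary, (\ref{main}) and (\ref{uv}) give $Y(1-U)\sim\frac14B^2\ln Y$ and $Y(1-e^{2\chi})\to C/2$. Eq.~(\ref{rc}) can be written as
\begin{equation}
\gamma^{-2}=v_\perp^2(U^{-1}-1)+v_\parallel^2(e^{-2\chi}-1).
\end{equation}
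The first term dominates, so $Y\sim\frac14\gamma^2B^2\sin^2\theta\,\ln Y$ and $\ln Y\sim2\ln\gamma$. Since $P-V\to0$, we find
\begin{equation}
|f|\sim\frac{\sqrt\lambda}{2\pi}\,\B\sin\theta\;\gamma\sqrt{\frac{\ln\gamma}{6}}\qquad(v\to1).
\label{fast}
\end{equation}
The leading term does not depend on the temperature. Its ratio to the parallel force, which is asymptotic to $\sqrt\lambda\,\eta_2/2\pi$, diverges as $\sqrt{\ln\gamma}$.

\section{Conclusion and discussion}

We have studied the drag force in the magnetic brane without approximating the background. The transverse force obeys (\ref{main}), and the parallel force obeys (\ref{par}) and (\ref{par2}), for all fields, temperatures and velocities. The growth with $\B$ and the anisotropy seen numerically in Refs.~\cite{Fin,ZMH} are now proved, and they hold for every direction of motion. The dependence on $\B$ is quadratic at weak field. It becomes asymptotically linear at strong field if and only if the velocity has a transverse component.

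In the strong field regime the slope is set by $\Phi$, which depends on the whole flow from AdS$_5$ to AdS$_3\times\mathbb R^2$. Ref.~\cite{Mamo} pointed out that the drag survives at zero temperature, and (\ref{strong}) confirms this in the limit $T\to0$. However, the energy loss does not tend to the finite value $\sqrt\lambda\,\B/6\pi$ as $v\to1$, since (\ref{Phi}) shows that it diverges.

Our results concern an infinitely heavy quark, described by a classical string in the homogeneous Einstein-Maxwell background. We have not addressed the stability of that background. We have bounded $\Phi$ and found its limiting behavior, but not a closed form for it, and the constants in (\ref{main}) and (\ref{par2}) are not claimed to be optimal.

Finally, the Langevin coefficients \cite{Fin,ZZ} are also evaluated at the worldsheet horizon. Their BTZ expressions for transverse motion should therefore be reexamined in the light of (\ref{far}). It would also be interesting to see whether the comparison arguments of section III extend to the charged branes of Ref.~\cite{DK2}.

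\end{document}
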